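\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pa}{\partial}

\begin{document}

\title[Commuting vector fields in the plane]{Commuting vector fields in the plane:\\ short proofs by restriction to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Cerveau and Lins Neto on the centralizer of a germ of holomorphic vector field at $0\in\C^2$. Several of their hypotheses turn out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\X_2$ for the Lie algebra of germs of holomorphic vector fields at $0\in\C^2$. The \emph{centralizer} of a non-zero $X\in\X_2$ is
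\[
C(X)=\{Y\in\X_2\mid [X,Y]=0\}.
\]
Let $d(X)$ be its dimension over $\C$, and let $r(X)\in\{1,2\}$ be the dimension of its span over the field of meromorphic germs. If $\I(X)$ is the ring of holomorphic first integrals of $X$, then $C(X)\supset\I(X)X$. Thus $\I(X)\ne\C$ forces $d(X)=\infty$.

\begin{ex}\label{ex:lin}
Let $X=mx\pa_x+ny\pa_y$, where $1\le m\le n$ are coprime integers. The fields $x^iy^j\pa_x$ and $x^iy^j\pa_y$ are eigenvectors of $[X,\cdot\,]$, with eigenvalues $mi+nj-m$ and $mi+nj-n$. Counting the zero eigenvalues, we find $d(X)=4$ if $m=n=1$, $d(X)=3$ if $1=m<n$, and $d(X)=2$ otherwise. In each case $r(X)=2$.
\end{ex}

Cerveau and Lins Neto \cite{CL} prove five theorems about $C(X)$. The principal results are that $d(X)=\infty$ implies $\I(X)\neq\C$, and the description of $d(X)$ at an isolated \emph{dicritical} singularity, that is, one with infinitely many separatrices. These are theorems \ref{t:fi} and \ref{t:dic} below. Since \cite{CL} does not single out one main theorem, we also prove the other three. No result of \cite{CL} is assumed.

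In \S\,\ref{s:fi} we prove the first result, \cite[Theorem 1]{CL}. The original argument uses resolution of singularities, and treats separately the fields that are parallel to $X$ and those that are not. Ours needs neither. Along a separatrix, $[X,Y]=0$ is a linear differential equation for $Y$, and the pigeonhole principle does the rest.

In \S\,\ref{s:dic} we treat the dicritical case: \cite[Theorem 6, Proposition 11, Corollaries 3.9 and 3.10]{CL}. The proofs in \cite[\S\,3.5]{CL} follow the foliations of $X$ and of $Y$, and their orders along the exceptional curves, through a specially arranged resolution. We follow only the linear part of $Y$. When $DX(0)$ is nilpotent, subtracting a multiple of $X$ makes this linear part zero. After that, at each centre of blow-up, either it is still zero or $Y$ is exactly $y\pa_x$. The same alternative gives \cite[Theorem 4]{CL} in a few lines, with fewer hypotheses (\S\,\ref{s:irr}).

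In \S\,\ref{s:gc}, which the earlier sections do not use, we show that $r(X)=1$ for every non-dicritical generalized curve with an isolated singularity and nilpotent linear part. This yields \cite[Theorems 3 and 5]{CL} and settles \cite[Problem 4]{CL}.

Several ideas come from \cite{CL}. Our lemma \ref{l:dic} is essentially their Lemma 3.3. The opening step of lemma \ref{l:lin} is taken from their Lemma 3.1 and Corollary 3.6, and the centralizer of $y\pa_x$ is among their examples. Their proof of Theorem 3 uses the closed forms of \S\,\ref{s:gc}, and extracts a saddle-node from them, in the case of one separatrix. Lifting symmetries through blow-ups is a standard device; see for instance \cite{CL2}. In related work, Ferreira, Rebelo and Reis \cite{FRR} classify commuting pairs of semicomplete germs, and their \S\,3 contains theorem \ref{t:gc} for the elliptic semicomplete models. Kruff, Walcher and Zhang \cite{KWZ} study centralizers at non-degenerate singularities in any dimension. We know of no earlier simplification of the proofs in \cite{CL}.

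The following conventions hold throughout.
\begin{itemize}
\item[1.] $\m$ is the ideal of holomorphic germs vanishing at $0$, and $R=x\pa_x+y\pa_y$.
\item[2.] $X$ has an \emph{isolated singularity} if its zero set is $\{0\}$. A \emph{separatrix} is an irreducible germ of invariant curve through $0$.
\item[3.] $DY(p)$ is the linear part of $Y$ at a zero $p$. The zero matrix counts as nilpotent.
\end{itemize}

\section{Centralizers and first integrals}\label{s:fi}

\subsection{Two elementary properties}
Both are well known.

\smallskip
(P1) \emph{If $d(X)>r(X)$, then $X$ has a non-constant meromorphic first integral.} Choose $Y_1,\dots,Y_r\in C(X)$, $r=r(X)$, independent over the meromorphic germs. Every $Y\in C(X)$ is $\sum\varphi_iY_i$ with $\varphi_i$ meromorphic, and $0=[X,Y]=\sum X(\varphi_i)Y_i$ gives $X(\varphi_i)=0$. If the $\varphi_i$ are always constant, then $d(X)=r$.

\smallskip
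(P2) \emph{If $X$ has an isolated singularity, $Y\in C(X)$ and $X\wedge Y\equiv0$, then $Y\in\I(X)X$.} Indeed $Y=\varphi X$ with $\varphi$ holomorphic outside $0$, hence at $0$ by Hartogs' theorem, and $X(\varphi)=0$ as above.

\subsection{Centralizers of infinite dimension}

\begin{thm}\label{t:fi}
If $X\in\X_2\setminus\{0\}$ and $d(X)=\infty$, then $\I(X)\ne\C$.
\end{thm}

\begin{proof}
Suppose that $\I(X)=\C$. By (P1) there is a non-constant first integral $a/b$, with $a,b$ holomorphic and coprime. Neither $a/b$ nor $b/a$ is holomorphic, so $a(0)=b(0)=0$. For each $t\in\C$ choose a branch $\Gamma_t$ of the curve $a=tb$, and a parametrization $\gamma_t\colon(\C,0)\to(\Gamma_t,0)$. These branches are $X$-invariant, and they are distinct because $a,b$ are coprime. Discard the finitely many on which $X$ vanishes identically.

For each remaining $t$ we have $X\circ\gamma_t=u_t\gamma_t'$, with $u_t\not\equiv0$ meromorphic. If $Y\in C(X)$, then $DY\cdot X=DX\cdot Y$, so $w=Y\circ\gamma_t$ satisfies
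\[
u_t\,w'=(DX\circ\gamma_t)\,w .
\]
This is a linear system of rank two, regular on a punctured disc. Hence the space $\{Y\circ\gamma_t\mid Y\in C(X)\}$ has dimension at most $2$, and the orders at $0$ of its non-zero elements are bounded by some integer $N(t)$.

There are uncountably many $t$, so $N(t)$ takes some value $N$ infinitely often. If $Y\in C(X)$ has zero $N$-jet, then every $Y\circ\gamma_t$ has order $>N$. Thus $Y$ vanishes on infinitely many $\Gamma_t$, and $Y=0$. So $C(X)$ injects into the space of $N$-jets, contradicting $d(X)=\infty$.
\end{proof}

\section{The case of an isolated singularity}

From now on $X$ has an isolated singularity.

\subsection{Blow-ups}\label{s:bl}
Let $\F$ denote the foliation of $X$, and also its strict transform under any sequence of blow-ups. Near each point, $\F$ is generated by a vector field with at most an isolated zero. The multiplicity and the eigenvalues of $\F$ are those of this generator. A singularity is \emph{reduced} if its eigenvalues are non-zero with ratio outside $\Q_{>0}$, or if exactly one of them is zero. In the latter case it is a \emph{saddle-node}.

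An \emph{infinitely near singularity} is the last term of a sequence $p_0=0,p_1,\dots,p_n$ ($n\ge0$) of singular points of $\F$, where $p_{j+1}$ lies on the exceptional curve of the blow-up of $p_j$. It is a \emph{dicritical point} if its own blow-up has a non-invariant exceptional curve. Equivalently, the lowest order part of the generator is $fR$, with $f$ a homogeneous polynomial.

We use two classical theorems, as does \cite{CL}; see \cite{Se,MM,IY}.

\smallskip
\emph{Seidenberg.} Finitely many blow-ups at non-reduced singular points leave only reduced singularities. A reduced singularity has at most two separatrices. Consequently $X$ is dicritical if and only if it has a dicritical point.

\smallskip
\emph{Poincar\'e--Dulac.} If $0$ is not reduced and $DX(0)$ is not nilpotent, then, up to a constant factor, $X$ is holomorphically conjugate to a field of example \ref{ex:lin} or to $x\pa_x+(ny+x^n)\pa_y$, $n\ge1$. The latter has just one separatrix, and has a saddle-node in its resolution.

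\smallskip
We transform the elements of $C(X)$ as vector fields, never dividing by an equation of the exceptional curve, and we keep their names. If $Y=A\pa_x+B\pa_y$ vanishes at the centre of a blow-up, then in the chart $y=tx$ it becomes
\begin{equation}\label{e:lift}
Y=A(x,tx)\,\pa_x+\frac{B(x,tx)-tA(x,tx)}{x}\,\pa_t .
\end{equation}
This field is holomorphic. It vanishes on the exceptional curve $x=0$ if the linear part at the centre is a scalar matrix.

\emph{Every $Y\in C(X)$ is holomorphic, and vanishes, at every infinitely near singularity.} Indeed, if $Y$ is holomorphic near $p_j$, its local flow preserves $\F$ and so fixes the isolated singular point $p_j$. Hence $Y(p_j)=0$, and $Y$ is holomorphic near $p_{j+1}$ by \eqref{e:lift}.

\subsection{Dicritical singularities}\label{s:dic}

\begin{thm}\label{t:dic}
Let $X\in\X_2$ be dicritical, with an isolated singularity.
\begin{itemize}
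\item[(a)] If $X$ is conjugate to a constant multiple of $R$, then $d(X)=4$. If it is conjugate to a constant multiple of $x\pa_x+ny\pa_y$, with $n\ge2$ an integer, then $d(X)=3$. In all other cases $d(X)=r(X)\le2$.
\item[(b)] If $\F$ has multiplicity at least $2$ at some dicritical point, then $C(X)=\C X$.
\end{itemize}
\end{thm}

The points in (b) are the ``non purely radial singularities'' of \cite{CL}. Part (b) is their Theorem 6, without its condition on the exceptional curves through the point. The proof rests on three lemmas.

\begin{lemma}\label{l:dic}
Let $p$ be a dicritical point. Then $\I(X)=\C$, and every $Y\in C(X)$ with $DY(p)$ scalar belongs to $\C X$.
\end{lemma}

\begin{proof}
Blow up $p$. Near a general point of the exceptional curve $D$, choose coordinates in which $D=\{x=0\}$ and $\F$ is $dy=0$. A local holomorphic first integral depends on $y$ alone, so it is constant if it is constant on $D$. This applies to every element of $\I(X)$. It also applies to $Y(y)$, since $X(Y(y))=Y(X(y))=0$ and $Y$ vanishes on $D$. Thus $Y(y)=0$, so $X\wedge Y\equiv0$, and (P2) gives $Y\in\C X$.
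\end{proof}

This already shows that $d(X)\le4$, since $C(X)/\C X$ injects into the space of $2\times2$ matrices modulo scalars. The next two lemmas do not assume that $X$ is dicritical. Put
\[
C_0(X)=\{Y\in C(X)\mid DY(0)=0\}.
\]

\begin{lemma}\label{l:lin}
If $DX(0)$ is nilpotent, then $C(X)=\C X+C_0(X)$.
\end{lemma}

\begin{proof}
Let $Y\in C(X)$. If $X\wedge Y\equiv0$, then $Y=\varphi X$ by (P2), and $Y-\varphi(0)X\in C_0(X)$. Otherwise let $\Gamma$ be a branch of the curve $X\wedge Y=0$, with irreducible equation $h\in\m$. On $\Gamma\setminus\{0\}$ we have $Y=\lambda X$ for a function $\lambda$. The flow of $X$ preserves both fields, so it moves along $\Gamma$ and $\lambda$ is constant. Replacing $Y$ by $Y-\lambda X$, we may assume that $Y=hZ$ with $Z\in\X_2$.

If $Z(0)=0$, then $Y\in C_0(X)$. If not, choose coordinates with $Z=\pa_x$, and write $X=A\pa_x+B\pa_y$. The equation $[X,h\pa_x]=0$ reads
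\[
B_x=0,\qquad Ah_x-hA_x=-Bh_y .
\]
So $B=B(y)$, and $y^2\mid B$ because $B'(0)$ is an eigenvalue of $DX(0)$. As the singularity is isolated, $A(x,0)\not\equiv0$. We can therefore expand $h/A=c_0(x)+c_1(x)y+\cdots$ with meromorphic coefficients. Since $(h/A)_x=-Bh_y/A^2$, both $c_0$ and $c_1$ are constant. Hence $h\equiv(c_0+c_1y)A$ modulo $y^2$, and the coefficients of
\[
Y-c_0X=(h-c_0A)\pa_x-c_0B\pa_y
\]
lie in the ideal $(yA,y^2)\subset\m^2$.
\end{proof}

\begin{lemma}\label{l:alt}
Let $Y\in C_0(X)$ and let $p$ be an infinitely near singularity. Then
\begin{itemize}
\item[(i)] either $DY(p)=0$,
\item[(ii)] or $Y=y\pa_x$ in suitable coordinates centred at $p$.
\end{itemize}
In case {\rm(ii)}, $\F$ has two equal non-zero eigenvalues at $p$.
\end{lemma}

\begin{proof}
At the origin (i) holds. Assume that (i) or (ii) holds at $p$, blow up $p$, and let $q$ be a singular point of $\F$ on the exceptional curve $D$. Recall that $Y(q)=0$.

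In case (i), take a chart \eqref{e:lift} containing $q$. Both $A(x,tx)$ and $B(x,tx)$ are divisible by $x^2$, so $Y=xZ$ with $Z$ holomorphic and tangent to $D$. If $Z(q)=0$, then (i) holds at $q$. Otherwise choose coordinates at $q$ with $Z=\pa_u$ and $D=\{v=0\}$. Then $Y=ve\,\pa_u$ for a unit $e$. Replacing $u$ by $\int_0^u du/e$ gives $Y=v\pa_u$, which is (ii).

In case (ii), $Y$ becomes $tx\pa_x-t^2\pa_t$ in the chart $y=tx$, and $\pa_s$ in the chart $x=sy$. Its only zero on $D$ is $t=0$, and (i) holds there. This completes the induction.

Finally, suppose (ii) holds at $p$, and write $X=P\pa_x+Q\pa_y$ there. The equation $[X,y\pa_x]=0$ gives $Q_x=0$ and $yP_x=Q$, so
\[
X=\bigl(a(y)+x\,b(y)\bigr)\pa_x+y\,b(y)\pa_y .
\]
After division by a power of $y$, we see that $\F$ is defined by a field of this form with $(a(0),b(0))\ne(0,0)$. Since $p$ is singular, $a(0)=0$. Both eigenvalues are then $b(0)\ne0$.
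\end{proof}

\begin{proof}[Proof of theorem \ref{t:dic}]
Suppose first that $DX(0)$ is not nilpotent. By Poincar\'e--Dulac, $X$ is conjugate to a multiple of a field of example \ref{ex:lin}, which gives (a). Blowing up a diagonal linear field with non-zero eigenvalues produces only singularities of $\F$ of the same kind. So the hypothesis of (b) never holds in this case.

Now let $DX(0)$ be nilpotent, and let $p$ be a dicritical point. Consider the linear map $L\colon Y\mapsto DY(p)$ on $C_0(X)$. Its kernel lies in $\C X$ by lemma \ref{l:dic}, so lemma \ref{l:lin} gives
\[
d(X)\le1+\operatorname{rank}L .
\]
If $\F$ has multiplicity at least $2$ at $p$, then $L=0$ by lemma \ref{l:alt}. This proves (b). In general, lemma \ref{l:alt} shows that the image of $L$ consists of nilpotent matrices. These form an irreducible quadratic cone in $\mathfrak{sl}_2(\C)$, which contains no plane. Hence $d(X)\le2$. If $r(X)=2$, then $d(X)=2$. If $r(X)=1$, then $C(X)=\I(X)X=\C X$ by (P2) and lemma \ref{l:dic}.
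\end{proof}

\begin{cor}\label{c:four}
If $X$ has an isolated singularity and $d(X)>4$, then $\I(X)\ne\C$, and so $d(X)=\infty$.
\end{cor}

\begin{proof}
By (P1) there is a non-constant first integral $a/b$, with $a,b$ coprime. If $a(0)=b(0)=0$, the curves $a=tb$ make $X$ dicritical, contrary to theorem \ref{t:dic}. So $a/b$ or $b/a$ is holomorphic.
\end{proof}

\subsection{Non-rational singularities}\label{s:irr}
The next result is \cite[Theorem 4]{CL}, without the assumption that $X$ is a non-dicritical generalized curve.

\begin{thm}\label{t:irr}
Let $X$ have an isolated singularity, with $DX(0)$ nilpotent. Suppose that at some infinitely near singularity $p$ the eigenvalues $\lambda,\mu$ of $\F$ are non-zero and $\lambda/\mu\notin\Q$. Then $C(X)=\C X$.
\end{thm}

\begin{proof}
By lemma \ref{l:lin} it suffices to consider $Y\in C_0(X)$. Since $\lambda\ne\mu$, lemma \ref{l:alt} gives $DY(p)=0$. Let $T=\lambda x\pa_x+\mu y\pa_y+\cdots$ generate $\F$ at $p$. Then $G=\det(T,Y)$ has order at least $3$.

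As $Y$ preserves $\F$, the Lie derivative of $T\wedge Y$ along $T$, which is $T\wedge[T,Y]$, vanishes. In other words $T(G)=(\operatorname{div}T)\,G$. If $G\not\equiv0$, a monomial $x^iy^j$ of lowest degree in $G$ satisfies $i\lambda+j\mu=\lambda+\mu$. This forces $i=j=1$, which is impossible. So $G\equiv0$, and $Y=\varphi X$ with $\varphi\in\I(X)$ by (P2). Likewise, a monomial of lowest degree in $\varphi-\varphi(0)$ at $p$ would satisfy $i\lambda+j\mu=0$. Hence $\varphi$ is constant.
\end{proof}

\section{Generalized curves}\label{s:gc}

The field $X$ is a \emph{generalized curve} \cite{CLS} if its resolution contains no saddle-node. Then no sequence of blow-ups produces a saddle-node. Indeed, blowing up a regular point, or a reduced singularity with non-zero eigenvalues, creates only reduced singularities with non-zero eigenvalues.

We need the partial fraction decomposition of closed forms \cite{CM}. Let $f_1,\dots,f_s\in\m$ be irreducible and pairwise coprime, let $l_i\ge0$, and let $\omega$ be a closed meromorphic $1$-form such that $\bigl(\prod f_i^{l_i+1}\bigr)\omega$ is holomorphic. Then
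\begin{equation}\label{e:cm}
\omega=d\Bigl(\frac{H}{\prod f_i^{l_i}}\Bigr)+\sum c_i\frac{df_i}{f_i},\qquad H\text{ holomorphic},\ c_i\in\C .
\end{equation}

\subsection{The rank of the centralizer}

\begin{thm}\label{t:gc}
Let $X$ be a non-dicritical generalized curve, with an isolated singularity and $DX(0)$ nilpotent. Then $r(X)=1$, and so $C(X)=\I(X)X$.
\end{thm}

\begin{proof}
Suppose that $r(X)=2$. By lemma \ref{l:lin} there is $Y\in C_0(X)$ with $g=\det(X,Y)\not\equiv0$. Factor $g=\prod f_i^{l_i+1}$ and put $F=\prod f_i^{l_i}$. Let $(\alpha,\beta)$ be the meromorphic coframe dual to $(X,Y)$. Both forms are closed, because $[X,Y]=0$, and $g\alpha$, $g\beta$ are holomorphic. By \eqref{e:cm},
\[
\alpha=d\Psi+\sum a_i\frac{df_i}{f_i},\qquad \beta=d\Phi+\sum b_i\frac{df_i}{f_i},
\]
with $F\Psi$ and $H:=F\Phi$ holomorphic. The form $g\beta=i_X(dx\wedge dy)$ has an isolated zero, so $\beta$ has a pole of order exactly $l_i+1$ along $f_i=0$. Hence $H$ and $F$ are coprime.

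Both flows preserve the curve $g=0$, so $X(f_i)/f_i$ and $Y(f_i)/f_i$ are holomorphic. They lie in $\m$: their values at $0$ are eigenvalues of nilpotent linear fields acting on homogeneous polynomials, the eigenvector being the lowest order part of $f_i$. Therefore
\begin{equation}\label{e:units}
X(\Psi)\in1+\m,\qquad X(\Phi)\in\m,\qquad Y(\Phi)\in1+\m .
\end{equation}
Since $Y(0)=0$, the germ $\Phi$ is not holomorphic, so $F(0)=0$. There are two cases.

\smallskip
\emph{First case: $H(0)=0$.} Blow up until $\Phi$ becomes a holomorphic map to $\mathbb P^1$ and the total transform of $g=0$ has normal crossings. The exceptional divisor is connected, and $\Phi$ takes the values $0$ and $\infty$ on it. So $\Phi$ is non-constant on some component $D$, and has a pole $q\in D$. The polar curve of $\Phi$ through $q$ is another component of the total transform. Thus there are coordinates at $q$ in which $D=\{y=0\}$, $\Phi=x^{-n}$ with $n\ge1$, and
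\[
\beta=-n\frac{dx}{x^{n+1}}+b\frac{dx}{x}+c\frac{dy}{y}+\text{a holomorphic form},\qquad b,c\in\C .
\]
Recall that $\beta$ defines $\F$. If $c=0$, then $D$ is not invariant, and $X$ is dicritical. If $c\ne0$, then $x^{n+1}y\beta=e_1\,y\,dx+e_2\,x^{n+1}dy$ with $e_1,e_2$ units, and $q$ is a saddle-node. Both are excluded.

\smallskip
\emph{Second case: $H(0)\ne0$.} Consider the meromorphic germs $\psi$ such that
\begin{equation}\label{e:class}
\psi/\Phi\text{ is holomorphic}\qquad\text{and}\qquad X(\psi)\in1+\m .
\end{equation}
The germ $\Psi$ is one of them. None is holomorphic, because $X(0)=0$. Choose one whose pole orders $k_i\in\{0,\dots,l_i\}$ along the curves $f_i=0$ have the least sum. Among the indices with $l_j>0$, take $j$ with $k_j/l_j$ maximal, and put $k=k_j>0$, $l=l_j$.

The germ $U=\psi^l/\Phi^k$ is holomorphic and not divisible by $f_j$. Moreover
\[
X(U)=U\Bigl(l\,\frac{X(\psi)}{\psi}-k\,\frac{X(\Phi)}{\Phi}\Bigr)
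\]
vanishes on each polar branch of $\psi$. These branches are separatrices, so $U$ equals the constant $U(0)$ on them. Since $f_j=0$ is one of them, $U(0)\ne0$. Define a holomorphic germ $u$ by $u^l=U(0)/U$ and $u(0)=1$. Then $(u\psi)^l=U(0)\Phi^k$, and \eqref{e:units} gives
\[
X(u\psi)=\frac kl\,\frac{u\psi}{\Phi}\,X(\Phi)\in\m .
\]
Hence $(1-u)\psi$ also satisfies \eqref{e:class}. But $u=1$ on every polar branch of $\psi$, so $(1-u)\psi$ has smaller poles. This contradicts the choice of $\psi$.
\end{proof}

Problem 4 of \cite{CL} asks whether a non-dicritical generalized curve with an isolated singularity, $DX(0)=0$ and $r(X)=2$ must have a non-constant holomorphic first integral. By theorem \ref{t:gc}, no such field exists. We also recover \cite[Theorem 3]{CL}.

\begin{cor}
A generalized curve $X$ with an isolated singularity and exactly one separatrix satisfies $r(X)=1$ and $C(X)=\I(X)X$.
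\end{cor}

\begin{proof}
If $DX(0)$ were not nilpotent, then by Poincar\'e--Dulac $X$ would be reduced with non-zero eigenvalues, or conjugate to a diagonal linear field. In both cases it would have at least two separatrices (in the first by the Briot--Bouquet theorem; see \cite{MM}). So theorem \ref{t:gc} applies.
\end{proof}

\subsection{Quasi-homogeneous fields}
The last statement is \cite[Theorem 5]{CL}.

\begin{cor}
Let $S=mx\pa_x+ny\pa_y$, with $m,n$ positive integers. Let $X$ be non-dicritical, with an isolated singularity, and suppose that $[S,X]=kX$ with $k>0$. If $C(X)\ne\C X$, then $\I(X)=\C\{f\}$ and $C(X)=\C\{f\}X$, where $f\in\m\setminus\{0\}$ is quasi-homogeneous for the weights $(m,n)$.
\end{cor}

\begin{proof}
The linear part of $X$ raises weights by $k$, so it is nilpotent. Also $S\wedge X\not\equiv0$, because $S$ is dicritical. Write $Y\in C(X)$ as $aS+bX$, with $a,b$ meromorphic. Then $[X,Y]=0$ gives
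\[
X(a)=0,\qquad X(b)=ka .
\]
If $a$ is constant, then $bX$, and hence $b$, is holomorphic, and evaluation at $0$ gives $a=0$. If $a$ is not constant, then $a$ or $1/a$ is holomorphic, as in corollary \ref{c:four}. A saddle-node has no non-constant holomorphic first integral \cite{MM}, so $X$ is then a generalized curve, and theorem \ref{t:gc} gives the contradiction $a=0$. Thus $a=0$ always, and $C(X)=\I(X)X$ by (P2).

In particular $\I(X)\ne\C$. By the factorization theorem of Mattei and Moussu \cite{MM}, $\I(X)=\C\{f_0\}$ for some $f_0\in\m$. The component $f$ of lowest weight of $f_0$ is again a first integral, so $f=\theta(f_0)$ with $\theta(0)=0$. Comparing lowest weights gives $\theta'(0)=1$, whence $\C\{f\}=\C\{f_0\}$.
\end{proof}

\end{document}
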